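\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\sv}{\mathsf v}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\sF}{\mathsf F}
\newcommand{\sU}{\mathsf U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

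\begin{document}
\title{The Starting Problem for a Body in a Boltzmann Gas\\
and its Hydrodynamic Limit for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body $\mathscr B$ translates in an unbounded hard-sphere gas and reflects it diffusely. The Mach and Knudsen numbers are of order $\e$. We show that, below a Reynolds number independent of $\e$, the Boltzmann equation has a global solution that tends to a steady flow as $t\to\infty$ and stays within $O(\e^{1/2})$ of the incompressible Navier--Stokes flow {\em uniformly in} $t\ge0$. This holds when $\mathscr B$ is accelerated from rest, and also for well-prepared initial states of possibly infinite energy.
\end{abstract}
\noindent{\small{\bf Mathematics Subject Classification.} 35Q20, 76P05, 35Q30.}\smallskip

\noindent{\small{\bf Keywords.} Boltzmann flow past a body, starting problem, hydrodynamic limit, attainability, steady flow, Lorentz spaces.}

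\section{Introduction}

Finn's starting problem \cite{Finn} asks whether the flow produced by a body that accelerates from rest to a constant velocity $\gamma$ approaches the corresponding steady flow. For a Navier--Stokes liquid and small $\gamma$, the answer was given by Galdi, Heywood and Shibata \cite{GHS}. Galdi and Hishida \cite{GH} have recently extended it to the transition from a steady translation to a general rigid motion. If the liquid is replaced by a dilute gas, a second limit enters, that of a vanishing Knudsen number $\e$. One then wishes to know whether the kinetic steady flow is attained under conditions independent of $\e$, and whether the Navier--Stokes equations describe the gas all along the way.

Three obstacles stand in the way. The steady flow has infinite energy. The $L^q$ theory that overcomes this for a liquid is not at hand for a gas, which carries sound waves. Finally, the Chapman--Enskog approximation violates the boundary condition by an amount of order $\e$, and when $\gamma\ne0$ this defect persists for all time. The energy bound for the remainder therefore grows without limit.

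At fixed Knudsen number, steady Boltzmann flows past a convex body were constructed and shown to be stable by Ukai and Asano \cite{UA1,UA2}; see also \cite{UYZ,Xia}. Esposito, Guo and Marra \cite{EGM} constructed steady flows for small $\e$ and proved that they approach the steady Navier--Stokes flow. For the evolution problem, Jung \cite{Jung} justified the diffusive expansion globally in time when $\gamma=0$. The work closest to ours is that of Guo and Jung \cite{GJ}, who allow $\gamma\neq0$ and justify the expansion up to a critical time. To our knowledge, its validity for all times has remained open when $\gamma\ne0$, and so has the attainability of the steady flow uniformly in $\e$.

Our aim is to settle both questions for small Reynolds number. Theorem \ref{main} deals with a body in uniform motion and a class of initial states that includes finite-energy states as well as perturbations of the steady flow. Theorem \ref{start} solves the starting problem. In both cases the error of the fluid approximation is $O(\e^{1/2})$ on the whole half-line $t\ge0$, so that the limits $t\to\infty$ and $\e\to0$ commute.

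The plan comes from \cite{GH}. We lift the boundary velocity and keep the solution bounded in the scale-critical space weak-$L^3$, where no finite energy is needed. As in \cite[Lemma 4.1]{GH}, we pass to a problem in $\R^3$ and use the equation itself to bound a term that cannot be bounded directly. Here that term is the momentum and heat exchanged with the body, which at first sight is of order $\e^{-1}$. Lemma \ref{static} shows that it is controlled, uniformly in $\e$, by the dissipation and by the $L^2$ norm of the time derivative. The same lemma shows that frequencies below $\rho$ act back on the dissipation only with a factor $\rho^{1/2}$. The result is an estimate uniform in both $t$ and $\e$ (Lemma \ref{linear}), which takes the place of the $L^q$ theory. The fluid limit then follows by duality from Yamazaki's integral estimate \cite{Y}, used as in \cite{GH}.

Several other tools are borrowed. The $L^2$--$L^\infty$ method is due to Guo \cite{Guo}. Elliptic test functions for the macroscopic fields come from \cite{EGKM1,BCMT}, and the compensating functional in Fourier space from \cite{Kaw}. The time derivative was exploited by Heywood \cite{Hey} for the starting problem and in \cite{EGKM2} for kinetic equations. The space $\dot B^{1/2}_{2,\infty}$ serves as a substitute for weak-$L^3$ in the whole-space problems of \cite{Deg,DN}, and splitting at a small frequency goes back to \cite{Sch}.

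Section \ref{form} formulates the problem, and Section \ref{result} introduces the notation and states the theorems. Section \ref{prep} collects the preparatory estimates. The theorems are proved in Section \ref{proof}.

\section{Formulation of the Problem}\label{form}

Let $\mathscr B$ be the closure of a smooth bounded domain, with $0\in\operatorname{int}\mathscr B$ and $\mathscr B\subset B_1$, where $B_R=\{|x|<R\}$. We assume that $\Omega=\R^3\setminus\mathscr B$ is connected and denote by $n$ the outer unit normal to $\Omega$. The body translates with velocity $\gamma=\gamma(t)$. Positions are referred to the body, and molecular velocities $v$ to the gas at infinity. Put
\[
\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \sv=v-\e\gamma,\qquad
\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\ \pm\sv\cdot n>0\}.
\]
The distribution function $F$ of the gas obeys
\begin{equation}\label{BE}
\begin{gathered}
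\e\partial_tF+\sv\cdot\nabla F=\e^{-1}Q(F,F)\quad\text{in }\Omega\times\R^3,\\
F=\sqrt{2\pi}\,\mu(\sv)\int_{\sv'\cdot n>0}F(v')\,\sv'\cdot n\,dv'\quad\text{on }\Sigma_-,
\end{gathered}
\end{equation}
and $F\to\mu$ at infinity. Here $\nabla=\nabla_x$, and $Q$ is the symmetrized hard-sphere collision operator. Write $F=\mu+\e\sqrt\mu f$, with $\mu=\mu(v)$, and set
\begin{gather*}
\Gamma(f,k)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu k),\qquad L=-2\Gamma(\sqrt\mu,\cdot),\qquad
\cT=\e^{-1}\sv\cdot\nabla+\e^{-2}L,\\
\fm[U]=\frac{\mu(v-\e U)-\mu(v)}{\e\sqrt\mu},\qquad \mu_\gamma=\frac{\mu(\sv)}{\sqrt\mu}=\sqrt\mu+\e\fm[\gamma],\\
\cR k=z\mu_\gamma,\qquad z=z(k)=\sqrt{2\pi}\int_{\sv\cdot n>0}k\sqrt\mu\,\sv\cdot n\,dv .
\end{gather*}
Since $\mu(\sv)$ satisfies the boundary condition, \eqref{BE} becomes
\begin{equation}\label{P}
\cN f:=\partial_tf+\cT f-\e^{-1}\Gamma(f,f)=0,\qquad (I-\cR)(f-\fm[\gamma])=0\ \text{ on }\Sigma_- .
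\end{equation}

Let
\[
\se=\tfrac12(|v|^2-5)\sqrt\mu,\qquad \cM(u,\vartheta)=u\cdot v\sqrt\mu+\vartheta\,\se .
\]
As $\e\to0$ one expects $f\to\cM(u,\vartheta)$, where
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu+(u-\gamma)\cdot\nabla u=\kappa\Delta u-\nabla\pi,\qquad \Div u=0,\\
\partial_t\vartheta+(u-\gamma)\cdot\nabla\vartheta=\kappa'\Delta\vartheta,\qquad
(u,\vartheta)|_{\partial\Omega}=(\gamma,0),
\end{gathered}
\end{equation}
with $(u,\vartheta)\to0$ at infinity and $\kappa,\kappa'>0$ given by \eqref{visc} below. The problem is to solve \eqref{P} for all $t>0$ under conditions independent of $\e$, to show that the solution tends to a steady state, and to compare it with $\cM(u,\vartheta)$ uniformly in $t$.

In the starting problem $f(0)=0$ and $\gamma$ is replaced by $\psi(t)\gamma$, where $\psi\in C^\infty(\R;[0,1])$ vanishes for $t\le0$ and equals $1$ for $t\ge1$.

\section{Statement of the main results}\label{result}

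We write $\|\cdot\|_q$ and $\|\cdot\|_{(q,r)}$ for the Lebesgue and Lorentz norms in $x$. The norm and scalar product of $L^2$, in $x$ or in $(x,v)$, are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. The scalar product in $v$ alone is $\la\cdot,\cdot\ra_v$. We use Grad's splitting $L=\nu-K$, where $\nu_0\la v\ra\le\nu(v)\le\nu_1\la v\ra$ and $\la v\ra=(1+|v|^2)^{1/2}$.

For $k=k(x,v)$, the norms of $k$, $\nu^{1/2}k$ and $\nu^{-1/2}k$ in $L^2_v$ are denoted by $|k|_2$, $|k|_\nu$ and $|k|_{1/\nu}$. We define $\|k\|_\nu$ and $\|k\|_{1/\nu}$ likewise in $L^2_{x,v}$. For functions of $(x,v)$ the supremum norm is always weighted:
\[
\|k\|_\infty=\operatorname*{ess\,sup}\la v\ra^4|k|,
\]
and similarly $|r|_\infty$ on $\Sigma_-$. The {\em critical norm} and the norm in which we measure errors are
\[
\|k\|_\cC=\big\||k|_\nu\big\|_{(3,\infty)}+\e\|k\|_\infty,\qquad
\|k\|_X=\big\||k|_2\big\|_X,\quad X=L^{6,\infty}(\Omega)+L^2(\Omega).
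\]
The norm of $X$ dominates that of $L^2$ on every set of finite measure.

Let $\tilde k$ be the extension of $k$ by zero to $\R^3$, and $\hat k$ the Fourier transform of $\tilde k$ in $x$. The low-frequency part of the $\dot B^{1/2}_{2,\infty}$ norm is
\[
\|k\|_*=\sup_{0<\lambda\le1}\Big(\lambda\int_{\lambda/2<|\xi|\le\lambda}|\hat k|_2^2\,d\xi\Big)^{1/2}\le C\|k\|,
\]
and we use the same symbol for functions of $x$ alone. Positive constants $C$ and $c_0$ may change from line to line. They never depend on $\e$, $\gamma$ or $t$.

Consider the linear problem
\begin{equation}\label{LP}
\partial_tk+\cT k=H,\qquad k=\cR k+r\ \text{ on }\Sigma_-,\qquad k(0)=k_0 .
\end{equation}
The backward characteristic through $(t,x,v)$ is $x(\tau)=x-\e\tau v+\int_{t-\e^2\tau}^t\gamma$. Let $\tau_b\in(0,\infty]$ be the first $\tau>0$ at which it meets $\partial\Omega$, and let $\tau_*=\min\{\tau_b,t/\e^2\}$.

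\begin{definition}
A {\em solution} to \eqref{LP} is a function $k$, with $\|k(t)\|_\infty$ bounded on bounded time intervals, such that
\begin{equation}\label{mild}
k(t,x,v)=e^{-\nu\tau_*}k_{\rm in}+\int_0^{\tau_*}e^{-\nu\tau}(Kk+\e^2H)(t-\e^2\tau,x(\tau),v)\,d\tau
\end{equation}
almost everywhere, also on $\Sigma_+$. Here $k_{\rm in}$ is the value of $k_0$, or of $\cR k+r$, at the foot of the characteristic. The solution has {\em finite energy} if moreover $k\in C([0,T];L^2)$ and $\|k\|_\nu\in L^2(0,T)$ for finite $T$. Solutions to \eqref{P} are defined accordingly.
\end{definition}

Such solutions have bounded traces and satisfy Green's formula; see \cite{BP}. By a solution to \eqref{NS} we mean a weak solution for which $(u,\vartheta)$ is bounded in $L^6$, and $\nabla(u,\vartheta)$ and $\partial_t(u,\vartheta)$ are bounded in $L^2$. The usual energy argument shows that it is determined by its initial value.

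\begin{theorem}\label{main}
There are $\e_0,\delta_0,C>0$, depending only on $\Omega$, with the following property. Let $0<\e\le\e_0$, and let $\gamma$ be constant with $|\gamma|\le\delta_0$.
\begin{enumerate}
\item Problem \eqref{P} has a time-independent solution $f_s^\e$, and \eqref{NS} has a time-independent solution $(u_s,0)$, such that $\mu+\e\sqrt\mu f_s^\e\ge0$ and
\[
\|f^\e_s\|_\cC\le C|\gamma|,\qquad \|f_s^\e-\cM(u_s,0)\|_X\le C|\gamma|\e^{1/2}.
\]
\item Let $\sU_0=(u_0,\vartheta_0)\in L^6(\Omega)$ satisfy $\Div u_0=0$ and $\sU_0|_{\partial\Omega}=(\gamma,0)$. Suppose that
\begin{equation}\label{small}
\delta:=|\gamma|+\|\sU_0\|_*+\|\nabla\sU_0\|_{H^3}+\e^{-1/2}\|f_0-\cM(\sU_0)\|+\e\|f_0\|_\infty\le\delta_0 .
\end{equation}
Then \eqref{P} has a global solution $f$ with $f(0)=f_0$ and $\sup_t\|f(t)\|_\cC\le C\delta$. It is the only solution with $\e\sup_t\|f(t)\|_\infty\le C\delta_0$. The function $F=\mu+\e\sqrt\mu f$ is nonnegative if it is so initially, and
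\begin{equation}\label{attain}
\lim_{t\to\infty}\big(\|f(t)-f_s^\e\|_\infty+\|f(t)-f_s^\e\|_X\big)=0 .
\end{equation}
\item Problem \eqref{NS} has a global solution $(u,\vartheta)$ with initial value $\sU_0$. It tends to $(u_s,0)$ in $X$ as $t\to\infty$, and
\begin{equation}\label{limit}
\sup_{t\ge0}\|f(t)-\cM(u(t),\vartheta(t))\|_X\le C\delta\,\e^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{start}
There are $\delta_0',C>0$, depending only on $\Omega$ and $\psi$, with the following property. If $0<\e\le\e_0$ and $|\gamma|\le\delta_0'$, then the starting problem has a global solution $f$, unique in the above sense, with $F\ge0$ and $\sup_t\|f(t)\|_\cC\le C|\gamma|$. It satisfies \eqref{attain} and
\[
\sup_{t\ge0}\|f(t)-\cM(u(t),0)\|_X\le C|\gamma|\e^{1/2},
\]
where $u$ is the Navier--Stokes flow started from rest by the same motion.
\end{theorem}

We add three comments.

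\begin{remark}
A steady flow as in item 1 was already obtained in \cite{EGM}, in other norms. The new assertions are items 2 and 3 and Theorem \ref{start}. They imply
\[
\|f(t)-f_s^\e\|_X\le C\delta\e^{1/2}+C\|(u(t)-u_s,\vartheta(t))\|_X,
\]
so the time needed to approach the steady state stays bounded as $\e\to0$.
\end{remark}

\begin{remark}
Condition \eqref{small} involves no derivative of $f_0$ and no compatibility of $f_0$ with the boundary condition. If $\gamma$ and $\sU_0$ are small, it holds for the local Maxwellian with density $1-\e\vartheta_0$, velocity $\e u_0$ and temperature $1+\e\vartheta_0$. It allows $\sU_0\notin L^2$, and in particular $u_0=u_s$ plus a small solenoidal field in $H^4\cap H^1_0$. For this class of data the exponent $1/2$ in \eqref{limit} is already attained at $t=0$.
\end{remark}

\begin{remark}
We do not prove a rate in \eqref{attain}. Nor do we treat a rotating body, or an impulsive start, which creates sound waves of order one.
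\end{remark}

\section{Preparatory results}\label{prep}

From now on $\e\le\e_0$ and $|\gamma|\le\delta_0$, where both constants are decreased a finite number of times. In Lemmas \ref{sup}--\ref{CE}, $\gamma$ may be a continuous function of $t$.

Let $P$ be the orthogonal projection of $L^2_v$ onto $\ker L$. We write
\[
Pk=\big(a+b\cdot v+\tfrac12c\,(|v|^2-3)\big)\sqrt\mu,\qquad k^\perp=k-Pk,\qquad p=a+c .
\]
The following facts about hard spheres are classical \cite{Gla,GPS,BGL}. The operator $K$ is bounded from $L^2_v$ to $L^2_v\cap L^\infty_v$, and it gains one power of $\la v\ra$ in polynomially weighted supremum norms. Moreover,
\begin{equation}\label{coll}
\begin{gathered}
\la Lk,k\ra_v\ge c_0|k^\perp|_\nu^2,\qquad P\Gamma=0,\qquad \Gamma(Pf,Pf)=\tfrac12L\big(\mu^{-1/2}(Pf)^2\big),\\
|\Gamma(f,k)|_{1/\nu}\le C|f|_\nu|k|_\nu,\qquad \|\nu^{-1}\Gamma(f,k)\|_\infty\le C\|f\|_\infty\|k\|_\infty .
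\end{gathered}
\end{equation}
The last bound also holds for the gain part $\Gamma_+$, and $\Gamma_+(\sqrt\mu,\cdot)$ is bounded in $\|\cdot\|_\infty$. Both $\Gamma$ and $L^{-1}$ preserve decay faster than any power of $v$. Put
\[
\sA=(v\otimes v-\tfrac13|v|^2I)\sqrt\mu,\quad \sB=v\,\se,\quad \sA^\circ=L^{-1}\sA,\quad \sB^\circ=L^{-1}\sB .
\]
These functions are orthogonal to $\ker L$. The function $\sA^\circ$ is even, $\sB^\circ$ is odd, and
\begin{equation}\label{visc}
\la\sA^\circ_{ij},\sA_{lm}\ra_v=\kappa\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\tfrac23\delta_{ij}\delta_{lm}\big),\qquad
\la\sB_i^\circ,\sB_j\ra_v=\tfrac52\kappa'\delta_{ij}.
\end{equation}

We shall twice use an elementary fact. Let $\pi$ be harmonic in $\Omega$, with $\nabla\pi\in L^2$ and zero flux through large spheres. Then $\pi=O(|x|^{-2})$ after subtraction of a constant, and
\begin{equation}\label{harm}
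\|\pi\|\le C\|\nabla\pi\| .
\end{equation}

We begin with the dual fluid problem. For $\Phi=(\varphi,\varphi_4)$ let
\[
\cG\Phi=(\kappa\Delta\varphi-\gamma\cdot\nabla\varphi,\ \kappa'\Delta\varphi_4-\gamma\cdot\nabla\varphi_4).
\]
Let $\mathbb P$ act as the Helmholtz projection on $\varphi$ and as the identity on $\varphi_4$. For constant $\gamma$, denote by $S(\tau)$ the analytic contraction semigroup generated in $\mathbb PL^2$ by $\mathbb P\cG$ with Dirichlet conditions. Set $Y=L^{6/5,1}\cap L^2$, so that $Y^*=X$. The symbol $|\cdot|_\Sigma$ denotes the norm of $L^2(\partial\Omega)$ or, for functions of $(x,v)$, that of $L^2(|\sv\cdot n|\,dS\,dv)$.

\begin{proposition}\label{oseen}
For $\phi\in\mathbb PY$, the function $\Phi(\tau)=S(\tau)\phi$ satisfies
\[
\int_0^\infty\big(\|\nabla\Phi\|_{(2,1)}+\|\nabla\Phi\|_3+|\nabla\Phi|_\Sigma\big)\,d\tau+\int_1^\infty\|\nabla^2\Phi\|\,d\tau\le C\|\phi\|_Y .
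\]
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{grad}
\|\nabla\Phi(\tau)\|_r\le C\tau^{-1/2-(3/q-3/r)/2}\|\phi\|_q,\qquad 1<q\le r,\quad \tfrac32<r\le3 .
\end{equation}
For the Oseen component this is the theorem of Kobayashi and Shibata \cite{KS}, with $C$ uniform for $|\gamma|\le1$. For the scalar component and $\tau\le2$, it follows from analyticity.

Let $\tau>2$. By the comparison principle, $\varphi_4$ obeys the $L^q$--$L^r$ bounds of the heat kernel. Parabolic regularity then bounds it in $C^1(\overline{\Omega\cap B_3})$ by $C\tau^{-3/2q}\|\phi\|_q$. Cut it off near $\mathscr B$ and apply Duhamel's formula in $\R^3$ on $(\tau/2,\tau)$. The source has compact support, and $\min\{s^{-1/2},s^{-2+3/2r}\}$ is integrable over $s>0$ because $r>3/2$. Hence the source contributes at most $C\tau^{-3/2q}\|\phi\|_q$. Since $r\le3$, this proves \eqref{grad}.

By Yamazaki's interpolation argument \cite{Y} (see also \cite[Proposition 4.1]{GH}), \eqref{grad} implies $\int_0^\infty\|\nabla\Phi\|_{(2,1)}\,d\tau\le C\|\phi\|_{(6/5,1)}$. It also gives $\|\nabla\Phi\|_3\le C\min\{\tau^{-3/4},\tau^{-5/4}\}\|\phi\|_Y$.

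Next we use the elliptic estimate
\begin{equation}\label{ell}
\|\nabla^2\Phi\|\le C(\|\mathbb P\cG\Phi\|+\|\nabla\Phi\|).
\end{equation}
Together with the energy estimate for $\nabla\Phi$, it gives $\int_s^{s+2}\|\nabla^2\Phi\|^2d\tau\le C\|\nabla\Phi(s)\|^2$. Therefore $\int_j^{j+1}\|\nabla^2\Phi\|\,d\tau\le C\int_{j-1}^j\|\nabla\Phi\|\,d\tau$ for $j\ge1$. Finally, $|\nabla\Phi|^2_\Sigma\le C\|\nabla\Phi\|\|\nabla\Phi\|_{H^1}$, which is at most $C\tau^{-3/2}\|\phi\|^2$ for $\tau\le1$.
\end{proof}

We now introduce the dissipation. On the boundary we write $k=z\mu_\gamma+\zeta$, with $z=z(k)$. For a solution to \eqref{LP} we have $\zeta=r$ on $\Sigma_-$, and the mass flux is
\[
j:=\int k\sqrt\mu\,\sv\cdot n\,dv=\int_{\sv\cdot n<0}r\sqrt\mu\,\sv\cdot n\,dv .
\]
Put $\{r\}=\e^{-1/2}|r|_\Sigma+\e^{-1}|j|_\Sigma$ and
\begin{gather*}
[k]_0=\e^{-1}\|k^\perp\|_\nu+\e^{-1/2}|\zeta|_\Sigma,\\
[k]=[k]_0+|z|_\Sigma+\inf\big\{\|\nabla(a_1,b_1,c_1)\|+\e^{-1}\|(a-a_1,b-b_1,c-c_1)\|\big\}.
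\end{gather*}
The infimum is taken over $(a_1,b_1,c_1)\in L^6$ with $b_1=0$ and $c_1=0$ on $\partial\Omega$. Let $\Lambda_\rho$ be the Fourier projection onto $\{|\xi|\le\rho\}$.

\begin{lemma}\label{prod}
For $0<\rho\le1$ we have
\begin{gather}
\|\Gamma(f,k)\|_{1/\nu}\le C\|f\|_\cC[k],\qquad
\big\||\Gamma(f,k)|_{1/\nu}\big\|_{(3/2,\infty)}\le C\|f\|_\cC\|k\|_\cC,\label{G}\\
\|(1-\Lambda_\rho)\tilde k\|\le C\rho^{-1}[k],\label{high}\\
\|k\|_\cC+\big\||k|_\nu\big\|_6\le C\big(\|k\|_*+[k]+\e^{1/2}\|k\|_\infty\big),\label{C1}\\
\|k\|_\cC\le C\big(\e^{-1/2}\|k\|+\e\|k\|_\infty\big).\label{C2}
\end{gather}
\end{lemma}

\begin{proof}
Write $k=k_1+k_2$, where $k_1=Pk_1$ and $\|\nabla k_1\|+\e^{-1}\|k_2\|_\nu\le C[k]$. By Sobolev's inequality, $\||k_1|_\nu\|_{(6,2)}\le C[k]$. So \eqref{G} follows from \eqref{coll} and H\"older's inequality in Lorentz spaces. Extending $k_1$ across $\partial\Omega$, we see that $\tilde k\in\dot H^1(\R^3)+L^2(\R^3)$ with norm at most $C[k]$. This gives \eqref{high}.

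We have $|k|_\nu\le|k_1|_\nu+\min\{|k_2|_\nu,C\|k\|_\infty\}$. The minimum has $L^6$ norm at most $C(\e[k])^{1/3}\|k\|_\infty^{2/3}$, which proves the $L^6$ bound in \eqref{C1}. Since $\dot B^{1/2}_{2,\infty}\subset L^{3,\infty}$, the function $\Lambda_1P\tilde k$ is bounded in $L^{3,\infty}$ by $C\|k\|_*$. The rest of $\tilde k$ is bounded in $L^2$ by \eqref{high}, and $L^2\cap L^6\subset L^3$. This proves \eqref{C1}. Finally, H\"older's inequality in $v$ gives $|k|_\nu^3\le C|k|_2^2\|k\|_\infty$, whence \eqref{C2}.
\end{proof}

For a nonnegative function $m$ of time, put
\[
m^*(t)=\operatorname*{ess\,sup}_{0<s<t}e^{-\nu_0(t-s)/2\e^2}m(s).
\]
Given $k$, let $M(t)=\|k(t)\|_\infty$ and
\[
N(t)^2=\sup_x\ \e^{-5}\int_{(t-\e^2)_+}^t\int_{|y-x|<\e}|\tilde k(s,y)|_2^2\,dy\,ds .
\]
The decomposition $k=k_1+k_2$ just used shows that
\begin{equation}\label{N}
N(t)\le C\e^{-3/2}\sup_{s\le t}\|k(s)\|,\qquad N(t)^2\le C\e^{-3}\int_{(t-\e^2)_+}^t[k]^2ds .
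\end{equation}

\begin{lemma}\label{sup}
Suppose that $\|k_0\|_\infty$, $\|\nu^{-1}H\|_\infty$ and $|r|_\infty$ are bounded on bounded time intervals. Then \eqref{LP} has a unique solution, and
\begin{equation}\label{Linf}
M^*(t)\le Ce^{-\nu_0t/2\e^2}\|k_0\|_\infty+C\big(\e^2\|\nu^{-1}H\|_\infty+|r|_\infty+N\big)^*(t).
\end{equation}
The solution has finite energy if $k_0\in L^2$ and $\|H\|_{1/\nu}\in L^2_{\rm loc}[0,\infty)$.
\end{lemma}

\begin{proof}
For $x,y\in\partial\Omega$ we have $|(x-y)\cdot n(x)|\le C|x-y|^2$. Thus, if $(x,v)\in\Sigma_+$ and $\tau_b<\infty$, then $|\sv\cdot n|\le C\e(1+\tau_b)\la v\ra^2$. It follows that
\begin{equation}\label{graze}
\int_{\sv\cdot n>0}e^{-\nu\tau_b/2}\sqrt\mu\,\sv\cdot n\,dv\le C\e .
\end{equation}
Let $Z(t)=\sup|z(t)|$. On a time interval of length $\tau_1\e^2$, formula \eqref{mild} maps a pair $(k,z)$ to a new pair. For differences, the new suprema are at most $CZ+C\tau_1M$ and, by \eqref{graze}, $C\e Z+C\tau_1M$. For small $\tau_1$ and $\e$ this is a contraction in a norm of the form $\sup M+C\sup Z$, which gives existence and uniqueness. The last assertion follows by applying the energy identity of the inflow problem to the iterates, since $K$ is bounded in $L^2$ and $\partial\Omega$ is compact.

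To prove \eqref{Linf}, let $d$ be its right-hand side without $N$. Put
\[
J(t,x,v)=\int_0^{\tau_*}e^{-\nu\tau}|Kk|(t-\e^2\tau,x(\tau),v)\,d\tau,\qquad M_2(t)=\sup_x|k(t,x)|_2 .
\]
By \eqref{mild},
\[
|k|\le C\la v\ra^{-4}d+Ce^{-\nu\tau_b/2}\mu^{1/4}Z^*+J .
\]
Hence $M_2\le C(d+Z^*)+\sup_x|J|_2$ and, by \eqref{graze}, $Z\le C(d+\e Z^*+\sup_x|J|_2)$. The mapping properties of $K$ give $\la v\ra^4J\le CR^{-1}M^*+C_RM_2^*$ for every $R>1$. Choosing $R$ large, we obtain
\[
M^*\le Cd+C\big(\sup\nolimits_x|J|_2\big)^* .
\]

It remains to estimate $|J|_2$. The regions $|v|>R$ and $\tau<1/R$ contribute at most $CR^{-1}M^*$. Elsewhere we use $|Kk|\le C|k|_2$ and the change of variables $v\mapsto x(\tau)$, whose Jacobian is $(\e\tau)^3$. For $i<\tau<i+1$ the images are covered by $C_R(1+i)^3$ balls of radius $\e$. These regions therefore contribute at most
\[
C_R\sum_{0\le i<t/\e^2}e^{-\nu_0i}N(t-\e^2i)\le C_RN^*(t).
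\]
A second large choice of $R$ completes the proof.
\end{proof}

\begin{lemma}\label{energy}
There are quadratic functionals $I$ and $E$ on $L^2$, independent of $t$ and $\gamma$, with $|I(k)|\le C\|k\|^2$ and $\frac12\|k\|^2\le E(k)\le2\|k\|^2$, such that every finite-energy solution to \eqref{LP} satisfies
\begin{equation}\label{macro}
I(k)'+c_0[k]^2\le C\big([k]_0^2+\e^2\|H\|_{1/\nu}^2+\{r\}^2\big).
\end{equation}
If $H=\e^{-1}g+h$ with $Pg=0$, then also
\begin{equation}\label{En}
E(k)'+c_0[k]^2\le C\big(\|g\|_{1/\nu}^2+\{r\}^2+\e^2\|h\|^2+\|h\|\|k\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_1=\Delta+\frac13\nabla\Div$, and let $\phi_a,\phi_b,\phi_c\in H^2(\Omega)$ solve
\[
\phi_a-\e^2\Delta\phi_a=a,\qquad \phi_b-\e^2\Delta_1\phi_b=b,\qquad \phi_c-\e^2\Delta\phi_c=c,
\]
with $\partial_n\phi_a=0$, $\phi_b=0$ and $\phi_c=0$ on $\partial\Omega$. Put $D_a=\|\nabla\phi_a\|+\e\|\nabla^2\phi_a\|$, define $D_b$ and $D_c$ likewise, and set
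\[
D=D_a+D_b+D_c,\qquad G=[k]_0+\e^{1/2}|z|_\Sigma+\e\|H\|_{1/\nu}+\{r\}.
\]
Then $[k]\le C(D+G+|z|_\Sigma)$. By elliptic regularity,
\[
-\la a,\Delta\phi_a\ra=\|\nabla\phi_a\|^2+\e^2\|\Delta\phi_a\|^2\ge c_0D_a^2,
\]
and the trace inequality gives $|\nabla\phi_a|_\Sigma\le C\e^{-1/2}D_a$. The same bounds hold for $b$ (with $\Delta_1$) and for $c$.

{\em Time derivatives.} Let $\|\chi\|_{1,\e}=\|\chi\|+\e\|\nabla\chi\|$. Inserting $b=\phi_b-\e^2\Delta_1\phi_b$ and integrating by parts, we find
\begin{equation}\label{bdual}
|\la b,\partial_i\chi\ra|\le CD_b\|\chi\|_{1,\e}\qquad(\chi\in H^1).
\end{equation}
The same is true of $c$. It is true of $a$ if $\chi\in H^1_0$, and with an extra factor $\e^{-1/2}$ otherwise. The local conservation laws express $\e\partial_t(b,c)$ through first derivatives of $(a,b,c)$ and of moments of $k^\perp$, and through moments of $\e H$. We test them with $\chi\in H^1_0$. For $a$ and $\chi\in H^1$ we have
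\begin{equation}\label{mass}
\e\la\partial_ta,\chi\ra=\la b-\e\gamma a,\nabla\chi\ra-\int_{\partial\Omega}j\chi+\e\la H,\chi\sqrt\mu\ra .
\end{equation}
In each case the result is at most $C(D+G)\|\chi\|_{1,\e}$. Hence
\begin{equation}\label{phit}
\e\|\partial_t(\phi_a,\phi_b,\phi_c)\|_{1,\e}\le C(D+G).
\end{equation}

{\em Test functions.} Green's formula reads
\[
\e\la k,\Psi\ra'=\e\la k,\partial_t\Psi\ra+\la k,\sv\cdot\nabla\Psi\ra-\int_{\partial\Omega\times\R^3}k\Psi\,\sv\cdot n+\la\e H-\e^{-1}Lk,\Psi\ra .
\]
We take $\Psi_a=v\sqrt\mu\cdot\nabla\phi_a$, $\Psi_b=\sA:\nabla\phi_b$ and $\Psi_c=\sB\cdot\nabla\phi_c$, and denote the three quantities $\e\la k,\Psi\ra$ by $I_a,I_b,I_c$. Each is bounded by $C\|k\|^2$. The terms $\la Pk,v\cdot\nabla\Psi\ra$ equal, respectively,
\[
\la a+c,\Delta\phi_a\ra,\qquad \la b,\Delta_1\phi_b\ra,\qquad \tfrac52\la c,\Delta\phi_c\ra .
\]
On $\partial\Omega$ we have $\int\sqrt\mu\,\Psi\,v\cdot n\,dv=0$ in all three cases. For $\Psi_a$ this is the Neumann condition, and for $\Psi_b,\Psi_c$ it holds because $\sA,\sB\perp\ker L$. So the boundary term is at most $C(|\zeta|_\Sigma+\e|z|_\Sigma)\e^{-1/2}D\le CGD$. The last term, and the part of the second term containing $k^\perp$, are also at most $CGD$.

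For $\Psi_b$ and $\Psi_c$, the first term and the drift term $\e\la k,\gamma\cdot\nabla\Psi\ra$ involve only $k^\perp$. By \eqref{phit} they are at most $CG(D+G)$. For $\Psi_a$, these two terms are at most $CD_b(D+G)$ by \eqref{bdual} and \eqref{phit}. Moreover, $|\la c,\Delta\phi_a\ra|\le CD_cD_a$. Altogether,
\begin{align*}
(I_b+I_c)'+c_0(D_b^2+D_c^2)&\le CG(D+G),\\
I_a'+c_0D_a^2&\le C(D_b+D_c+G)(D+G).
\end{align*}

{\em The trace.} Let $n_\e$ extend $n$, with $|n_\e|\le1$, $|\nabla n_\e|\le C/\e$, and support in the layer $\Omega_\e=\{\operatorname{dist}(x,\partial\Omega)<\e\}$. Put $I_z=\e\iint k^2\,n_\e\cdot v\,\la v\ra^{-2}$. The trace inequality on surfaces parallel to $\partial\Omega$ gives $\|k\|^2_{L^2(\Omega_\e\times\R^3)}\le C\e(D^2+G^2)$. By Green's formula,
\[
I_z'+\int_{\partial\Omega\times\R^3}k^2(\sv\cdot n)(v\cdot n)\la v\ra^{-2}\le C(D^2+G^2).
\]
The boundary integral is at least $c_0|z|_\Sigma^2-C|\zeta|_\Sigma^2$. Set $I=I_b+I_c+\eta_1I_a+\eta_2I_z$ with $\eta_2\ll\eta_1\ll1$. Then $I'+c_0(D^2+|z|_\Sigma^2)\le CG^2$. The term $\e|z|_\Sigma^2$ in $G^2$ is absorbed for small $\e$, and \eqref{macro} follows.

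{\em The energy.} Insert $k=z\mu_\gamma+\zeta$ into the boundary flux of $k^2$. Since $\int\mu_\gamma^2\,\sv\cdot n\,dv=O(\e|\gamma|)$ and $\int\zeta\sqrt\mu\,\sv\cdot n\,dv=j$, we get
\begin{equation}\label{flux}
\e^{-1}\int_{\partial\Omega\times\R^3}k^2\,\sv\cdot n\ge\e^{-1}|\zeta|_\Sigma^2-C|\gamma|[k]^2-C\{r\}(\{r\}+[k]).
\end{equation}
The energy identity and \eqref{coll} then yield
\[
(\|k\|^2)'+c_0[k]_0^2\le C\big(|\gamma|[k]^2+(\|g\|_{1/\nu}+\{r\})[k]+\{r\}^2+\|h\|\|k\|\big).
\]
We take $E=\|k\|^2+\eta_3I$ with $\eta_3$ small, and then $\delta_0$ small. This gives \eqref{En}.
\end{proof}

The last preparatory result is the Chapman--Enskog construction. Given $U,\Theta,\pi$ with $\Div U=0$ and $(U,\Theta)|_{\partial\Omega}=(\gamma,0)$, set
\begin{gather*}
f^*=\fm[U]+\Theta\se+\e f_2,\qquad r^*=(I-\cR)(f^*-\fm[\gamma])=\e(I-\cR)f_2\ \text{ on }\Sigma_-,\\
f_2=\pi\sqrt\mu-\sA^\circ:\nabla U-\sB^\circ\cdot\nabla\Theta+L^{-1}\Gamma(\Theta\se+2U\cdot v\sqrt\mu,\Theta\se).
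\end{gather*}

\begin{lemma}\label{CE}
Let $\delta\le1$, and consider the following two cases.
\begin{enumerate}
\item $\gamma$ is constant, $(U,\Theta)=\sU_0$, $\pi=0$, and $|\gamma|+\|\sU_0\|_*+\|\nabla\sU_0\|_{H^3}\le\delta$. Then $\|\cN f^*\|+\|\cN f^*\|_\infty\le C\delta$, and $r^*$ has zero mass flux.
\item $\Theta=0$, and $(U,\pi)$ solves \eqref{NS} on $[0,1]$ with norm at most $\delta$ in $C^1([0,1];H^4\times H^3)$. Then $\cN f^*=\e^{-1}g^*+h^*$, where $Pg^*=0$ and both $g^*$ and $h^*$ are bounded by $C\e\delta$ in $\|\cdot\|$ and in $\|\cdot\|_\infty$.
\end{enumerate}
In both cases
\[
\|f^*\|_\cC+\|f^*\|_\infty+\e^{-1}\|f^*-\cM(U,\Theta)\|_\nu+\e^{-1}|r^*|_\infty+\e^{-1/2}\{r^*\}\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $\eta=v-\e U$. Since $Q$ vanishes on Maxwellians,
\begin{equation}\label{maxw}
\cN\fm[U]=\frac{\mu(\eta)}{\sqrt\mu}\Big(\e^{-1}\eta\otimes\eta:\nabla U+\eta\cdot\big(\partial_tU+(U-\gamma)\cdot\nabla U\big)\Big).
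\end{equation}
Because $\Div U=0$, the first term is orthogonal to $\ker L$. It equals $\e^{-1}\sA:\nabla U+O(|U||\nabla U|)$.

By the choice of $f_2$, the terms of order $\e^{-1}$ in $\cN f^*$ cancel. All the remaining terms decay faster than any power of $v$. In case 1 they are bounded by
\[
C\big(|\nabla\sU_0|+|\nabla^2\sU_0|+|\sU_0|^3\big).
\]
In case 2, \eqref{visc} gives $P(v\cdot\nabla f_2)=(\nabla\pi-\kappa\Delta U)\cdot v\sqrt\mu$. By \eqref{NS}, this cancels the leading part of the second term in \eqref{maxw}. What is left is either orthogonal to $\ker L$ and $O(\delta)$, or $O(\e\delta)$, in both norms.

The mass flux of $r^*$ is $\e\int f_2\sqrt\mu\,\sv\cdot n\,dv=-\e^2\pi\,\gamma\cdot n$. The other bounds follow from $\fm[U]=U\cdot v\sqrt\mu+O(\e|U|^2)$ and from $(U,\Theta)\in L^{3,\infty}\cap L^\infty$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{start}}\label{proof}

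In Lemmas \ref{static}--\ref{fluid}, $\gamma$ is constant. The zero extension of $k$ satisfies the equation in $\R^3$ with the additional source
\[
\sigma=-\e^{-1}(\sv\cdot n)\,k\,dS_{\partial\Omega}.
\]
We measure it by
\[
\sF(k)=\sup_{|\xi|\le1}\big(|P\hat\sigma(\xi)|_2+\e|\hat\sigma(\xi)|_{1/\nu}\big).
\]
The next lemma is the heart of the proof. It will be applied at a fixed time, with $-\partial_tk$ included in $q$.

\begin{lemma}\label{static}
Let $k=k(x,v)$ satisfy $\|k\|_*+[k]<\infty$ and be a time-independent solution of
\[
\cT k=\e^{-1}g+q,\qquad k=\cR k+r\ \text{ on }\Sigma_- .
\]
Assume that $Pg=0$, that the data are bounded as in Lemma \ref{sup}, and that $\|q\|$ and $d=\|g\|_{1/\nu}+\{r\}$ are finite. Then $p=p_1+p_2$ with $p_1\in L^6$ and
\begin{equation}\label{force}
\e^{-1}\big(\|\nabla p_1\|+\|p_2\|\big)+\sF(k)\le C\big([k]+\|q\|+d\big).
\end{equation}
Moreover, there is $\rho_0=\rho_0(\Omega)>0$ such that
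\begin{equation}\label{gain}
[k]\le C\big(d+\rho^{-1}\|q\|+\rho^{1/2}\|k\|_*\big)\qquad(0<\rho\le\rho_0).
\end{equation}
\end{lemma}

\begin{proof}
{\em The pressure.} Let $\Psi\in C_0^\infty(\R^3)^3$. There is a field $\Psi'$ that is solenoidal in $\Omega$, equals $\Psi$ on $\partial\Omega$, is a multiple of $x/|x|^3$ outside $B_2$, and satisfies $\|\Psi'\|_{H^1}\le C\|\Psi\|_{H^1}$; see \cite[Section III.3]{Gal}. We test the equation with $\Phi\cdot v\sqrt\mu$, where $\Phi=\Psi-\Psi'\in H^1_0(\Omega)$. This is justified by a cut-off, because $Pk\in L^6+L^2$ and $\Phi=O(|x|^{-2})$. We obtain
\[
\e^{-1}\la p,\Div\Psi\ra=-\e^{-1}\la k^\perp,\sA:\nabla\Phi\ra+\la b,\gamma\cdot\nabla\Phi\ra-\la q,\Phi\cdot v\sqrt\mu\ra .
\]
After integrating the part $b_1$ of $b$ by parts, the right-hand side is at most $C([k]+\|q\|)\|\Psi\|_{H^1}$. This bounds $\e^{-1}\nabla\tilde p$ in $H^{-1}(\R^3)$. The choice $p_1=(1-\Delta)^{-1}\tilde p$ gives the first part of \eqref{force}.

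{\em The source.} Clearly $\e|\hat\sigma|_{1/\nu}\le C|k|_\Sigma\le C[k]$. The moment of $\hat\sigma$ against $\sqrt\mu$ is at most $C\e^{-1}|j|_\Sigma\le Cd$. Now let $\omega$ be $v_i\sqrt\mu$ or $\se$, and let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$. Green's formula gives
\[
-\la\hat\sigma,\omega\ra_v=\int_\Omega\chi e^{-ix\cdot\xi}\la q,\omega\ra_v+\int_\Omega\nabla(\chi e^{-ix\cdot\xi})\cdot\la(\e^{-1}v-\gamma)k,\omega\ra_v .
\]
We have $\la v_lk,v_i\sqrt\mu\ra_v=p\,\delta_{il}+\la k^\perp,\sA_{il}\ra_v$ and $\la vk,\se\ra_v=\la k^\perp,\sB\ra_v$. Thus the factor $\e^{-1}$ multiplies only $p$ and $k^\perp$, and \eqref{force} follows.

{\em The dissipation.} Let $\chi_R=\chi(\cdot/R)$. We apply \eqref{macro} to the time-independent function $\chi_Rk$, for which $I'=0$. The extra source $\e^{-1}k\,\sv\cdot\nabla\chi_R$ tends to zero in $\|\cdot\|_{1/\nu}$ as $R\to\infty$, because $|k|_\nu\in L^6+L^2$. Hence
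\begin{equation}\label{s1}
[k]^2\le C([k]_0^2+\Xi^2),\qquad \Xi:=d+\rho^{-1}\|q\|+\rho^{1/2}\|k\|_* .
\end{equation}

Put $k_\flat=\Lambda_\rho\tilde k$ and $k_\sharp=\tilde k-k_\flat$. The Fourier transform of the equation is
\[
i\xi\cdot(\e^{-1}v-\gamma)\hat k+\e^{-2}L\hat k=\e^{-1}\hat g+\hat q+\hat\sigma .
\]
Pairing it with $\hat k^\perp$ and taking real parts, we find, for $|\xi|\le1$,
\[
\e^{-1}|\hat k^\perp|_\nu\le C\big(|\hat g|_{1/\nu}+\e|\hat q|_2+\sF+|\xi||P\hat k|_2\big).
\]
Therefore
\begin{equation}\label{s2}
\e^{-1}\|k_\flat^\perp\|_\nu\le C\big(\Xi+\rho^{3/2}\sF\big).
\end{equation}

By \eqref{high}, $k_\sharp\in L^2$. Off $\partial\Omega$ it satisfies
\[
\cT k_\sharp=(1-\Lambda_\rho)(\e^{-1}\tilde g+\tilde q)-\Lambda_\rho\sigma .
\]
We multiply by $k_\sharp$ and integrate over $\Omega$ and over $\mathscr B$. The traces of $k_\sharp$ on the two sides are $k-k_\flat$ and $-k_\flat$, and $\Lambda_\rho\sigma$ is orthogonal to $k_\sharp$. Thus
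\[
\e^{-2}\la Lk_\sharp,k_\sharp\ra+\frac1{2\e}\int_{\partial\Omega\times\R^3}k^2\,\sv\cdot n=\la\e^{-1}\tilde g+\tilde q,k_\sharp\ra-\la\sigma,k_\flat\ra .
\]
The first term on the right is at most $C\Xi[k]$, by \eqref{high}. For the second,
\[
|\la\sigma,k_\flat\ra|\le C\sF\int_{|\xi|\le\rho}\big(|P\hat k|_2+\e^{-1}|\hat k^\perp|_\nu\big)d\xi\le C\sF\big(\rho\|k\|_*+\rho^{3/2}[k]\big).
\]
By \eqref{force}, $\sF\le C([k]+\Xi)$. Combining these bounds with \eqref{flux} and \eqref{s2}, we arrive at
\[
[k]_0^2\le C\big((|\gamma|+\rho^{3/2})[k]^2+\Xi[k]+\Xi^2\big).
\]
Together with \eqref{s1}, this proves \eqref{gain} for small $\delta_0$ and $\rho_0$.
\end{proof}

We now derive the estimate that is uniform in $t$ and $\e$. With suprema and integrals taken over $t>0$, set
\begin{align*}
\tn{k}&=\sup_t\big(\|k\|_*+[k]+\e^{1/2}\|k\|_\infty+\|k_t\|+\e^{3/2}\|k_t\|_\infty\big)+\Big(\int[k_t]^2\Big)^{1/2},\\
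\mathsf G(g)&=\sup_t\Big(\|g\|_{1/\nu}+\big\||g|_{1/\nu}\big\|_{(3/2,\infty)}+\e^{3/2}\|\nu^{-1}g\|_\infty+\e^{5/2}\|\nu^{-1}g_t\|_\infty\Big)\\
&\quad+\Big(\int\|g_t\|_{1/\nu}^2\Big)^{1/2}.
\end{align*}

\begin{lemma}\label{linear}
Consider \eqref{LP} with $H=\e^{-1}g+h_0$ and $r=(1-t)_+r_0$. Assume that $Pg=0$, that $\mathsf G(g)<\infty$, and that $h_0$ is time-independent and supported in $B_2$. Assume also that $[k_0]<\infty$ and $k_0=\cR k_0+r_0$ on $\Sigma_-$. Put $k_1=H(0)-\cT k_0$, and suppose that
\[
\delta_*=\|k_0\|_*+\|k_0\|_\infty+\|k_1\|+\|k_1\|_\infty+\|h_0\|_\infty+\{r_0\}+|r_0|_\infty
\]
is finite. Then $\tn{k}\le C(\delta_*+\mathsf G(g))$.
\end{lemma}

\begin{proof}
Write $d_*=\delta_*+\mathsf G(g)$. Let $k'$ be the finite-energy solution with data $\e^{-1}g_t$, $r_t$ and $k_1$. Then $k_0+\int_0^tk'$ solves \eqref{LP}, so $k_t=k'$. By \eqref{En}, \eqref{Linf} and \eqref{N}, the three terms of $\tn k$ that involve $k_t$ are at most $Cd_*$. Also, $\|k\|_*+[k]$ is bounded on bounded time intervals. Lemma \ref{static}, with $q=h_0-k_t$, gives at each time
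\begin{equation}\label{l1}
[k]+\sF(k)\le C\big(\rho^{-1}d_*+\rho^{1/2}\|k\|_*\big).
\end{equation}

For $|\xi|\le1$, the transform $\hat k$ solves
\begin{equation}\label{four}
\partial_t\hat k+i\xi\cdot(\e^{-1}v-\gamma)\hat k+\e^{-2}L\hat k=\e^{-1}\hat g+\hat h_0+\hat\sigma=:\mathsf H .
\end{equation}
The term containing $\gamma$ only produces a phase factor, which we remove. Consider
\[
I_\xi=\e\operatorname{Re}\big\la\hat k,\ \sA:(\hat b\otimes i\xi)+\sB\cdot i\xi\hat c+\eta_1v\sqrt\mu\cdot i\xi\hat a\big\ra_v .
\]
We repeat the computation of Lemma \ref{energy}, now without boundary terms and with $\hat a,\hat b,\hat c$ in place of $\phi_a,\phi_b,\phi_c$. It gives
\[
I_\xi'+c_0|\xi|^2|P\hat k|_2^2\le C\big(\e^{-2}|\hat k^\perp|_\nu^2+\e^2|\mathsf H|_{1/\nu}^2\big).
\]
Hence $E_\xi=|\hat k|_2^2+\eta_3I_\xi$ is comparable to $|\hat k|_2^2$, and
\begin{align*}
E_\xi'+c_0|\xi|^2E_\xi&\le C\big(\e^2|\mathsf H|^2_{1/\nu}+|\xi|^{-2}|P\mathsf H|_2^2\big)\\
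&\le C\big(|\hat g|_{1/\nu}^2+|\xi|^{-2}(\sF+\delta_*)^2\big).
\end{align*}
By the Hausdorff--Young inequality in Lorentz spaces, $\hat g$ is bounded in $L^{3,\infty}$. Thus $\int_{|\xi|\le\lambda}|\hat g|^2_{1/\nu}\,d\xi\le C\lambda d_*^2$. Integration over $\lambda/2<|\xi|\le\lambda$ yields
\[
\Big(\int E_\xi\,d\xi\Big)'+c_0\lambda^2\int E_\xi\,d\xi\le C\lambda(d_*+\sF)^2 .
\]
Consequently, for every finite $T$,
\[
\sup_{t\le T}\|k\|_*\le C\big(d_*+\sup_{t\le T}\sF(k)\big).
\]
We insert \eqref{l1} and fix $\rho$ so small that $\|k\|_*$ is absorbed. This bounds $\|k\|_*+[k]$ by $Cd_*$, independently of $T$. The bound for $\e^{1/2}\|k\|_\infty$ then follows from \eqref{Linf} and \eqref{N}.
\end{proof}

As in \cite{GH}, we lift the boundary velocity by $U_\gamma=\operatorname{rot}(\chi\,\gamma\times x/2)$, with $\chi$ as above, and we put $\fb=\fm[U_\gamma]$. This function equals $\fm[\gamma]$ on $\partial\Omega$. By \eqref{maxw}, $\cN\fb=-\e^{-1}g_0-h_0$ with $Pg_0=0$. Both $g_0$ and $h_0$ are supported in $B_2$ and satisfy $\|g_0\|_\infty+\|h_0\|_\infty\le C|\gamma|$.

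We first construct a {\em reference solution}, whose boundary defect is removed gradually. In the next two lemmas, $\delta$ may be any small number that bounds the first three terms in \eqref{small}.

\begin{lemma}\label{ref}
Let $f^*$ and $r^*$ be as in case 1 of Lemma \ref{CE}. The problem
\[
\cN\bar f=0,\qquad (I-\cR)(\bar f-\fm[\gamma])=(1-t)_+r^*\ \text{ on }\Sigma_-,\qquad \bar f(0)=f^*
\]
has a global solution with $\tn{\bar f-\fb}\le C\delta$. There is a time-independent solution $f_s^\e$ to \eqref{P}, depending only on $\gamma$ and $\e$, such that
\[
[\bar f(t)-f_s^\e]+\|\bar f(t)-f_s^\e\|_\infty\to0\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
The function $k=\bar f-\fb$ must solve the problem of Lemma \ref{linear} with
\[
g=\Gamma(k+2\fb,k)+g_0,\qquad r_0=r^*,\qquad k_0=f^*-\fb .
\]
Then $k_1=-\cN f^*$. Lemma \ref{CE} gives $[k_0]<\infty$ and $\delta_*\le C\delta$. By \eqref{coll}, \eqref{G} and \eqref{C1},
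\[
\mathsf G(\Gamma(k,l))\le C\tn k\,\tn l,\qquad \mathsf G(\Gamma(\fb,k))\le C|\gamma|\,\tn k,\qquad \mathsf G(g_0)\le C|\gamma| .
\]
So Lemma \ref{linear} defines a contraction on the set $\{k:\ k(0)=k_0,\ \tn k\le C\delta\}$. This proves existence.

We next show that $\|k_t\|\to0$. For $t\ge1$, \eqref{En} and \eqref{G} give $E(k_t)'+c_0[k_t]^2\le0$. By \eqref{four} and \eqref{l1},
\[
|\partial_tP\hat k|_2\le C(\e^{-1}|\xi||\hat k|_2+\delta)\qquad(|\xi|\le1).
\]
With \eqref{high}, this gives $\|k_t\|\le C\delta\e^{-1}\rho^{1/2}+C\rho^{-1}[k_t]$ for every $\rho\le1$. Since $E(k_t)$ is non-increasing and $[k_t]\in L^2(0,\infty)$, the claim follows.

Let $\bar f'$ be a second reference solution with the same $\gamma$ and $\e$, possibly $\bar f$ itself. For $t,t'\ge1$, the difference $m=\bar f(t)-\bar f'(t')$ satisfies the hypotheses of Lemma \ref{static} with
\[
g=\Gamma(\bar f(t)+\bar f'(t'),m),\qquad q=\partial_t\bar f'(t')-\partial_t\bar f(t),\qquad r=0 .
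\]
By \eqref{G}, the term $d$ in \eqref{gain} is absorbed, and so
\[
[m]\le C(\rho^{-1}\|q\|+\rho^{1/2}\delta_0).
\]
Letting $t,t'\to\infty$ and then $\rho\to0$, we obtain $[m]\to0$.

Finally, apply \eqref{Linf} to $\bar f(\cdot+s)-\bar f'(\cdot)$ on $[1,\infty)$, uniformly in $s\ge0$. The collision term is absorbed by \eqref{coll}, and $N\to0$ by \eqref{N}. Hence $\bar f(t)$ also converges in $\|\cdot\|_\infty$, to a limit that is the same for all reference solutions. Passing to the limit in \eqref{mild} shows that it is a time-independent solution.
\end{proof}

\begin{lemma}\label{fluid}
Problem \eqref{NS} has a global solution $\sU=(u,\vartheta)$ with initial value $\sU_0$, and
\[
\sup_t\|\bar f(t)-\cM(\sU(t))\|_X\le C\delta\e^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $a,b,c,p$ are the moments of $\bar f$, and $\sU^\e=(b,\,c-\frac25p)$. The corresponding moments of $\fb$ are $a=0$, $b=U_\gamma$ and $c=\frac13\e|U_\gamma|^2$. By Lemma \ref{ref}, \eqref{C1} and \eqref{force}, we have, uniformly in $t$,
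\begin{equation}\label{ub}
\begin{gathered}
\big\||\bar f|_\nu\big\|_{(3,\infty)}+\big\||\bar f|_\nu\big\|_6+\|\bar f_t\|\le C\delta,\\
\|\bar f^\perp\|_\nu+\|\nabla p_1\|+\|p_2\|\le C\e\delta,\qquad p=p_1+p_2 .
\end{gathered}
\end{equation}
In particular, $\|\bar f-\cM(\sU^\e)\|_X\le C\e\delta$.

{\em The approximate fluid equations.} Let $\Phi=(\varphi,\varphi_4)\in H^2\cap H^1_0$ have bounded support, with $\Div\varphi=0$. We test the equation with
\[
\Psi=\cM(\varphi,\tfrac25\varphi_4)+\e\Psi_1,\qquad \Psi_1=\sA^\circ:\nabla\varphi+\tfrac25\sB^\circ\cdot\nabla\varphi_4 .
\]
Since $v\cdot\nabla\cM(\varphi,\frac25\varphi_4)=L\Psi_1$, the singular terms cancel. We are left with
\begin{multline*}
\la\partial_t\sU^\e,\Phi\ra+\la\sU^\e,\gamma\cdot\nabla\Phi\ra=\la\bar f,\sv\cdot\nabla\Psi_1\ra+\la\Gamma(\bar f,\bar f),\Psi_1\ra\\
-\e\la\bar f_t,\Psi_1\ra-\int_{\partial\Omega\times\R^3}\bar f\,\Psi_1\,\sv\cdot n .
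\end{multline*}
By \eqref{visc} and \eqref{coll},
\begin{align*}
\la P\bar f,\sv\cdot\nabla\Psi_1\ra&=\kappa\la b,\Delta\varphi\ra+\kappa'\la c,\Delta\varphi_4\ra,\\
\la\Gamma(P\bar f,P\bar f),\Psi_1\ra&=\la b\otimes b,\nabla\varphi\ra+\la cb,\nabla\varphi_4\ra .
\end{align*}
On the boundary, $\bar f=\fm[\gamma]+z\mu_\gamma+\zeta$ with $|z|_\Sigma+\e^{-1/2}|\zeta|_\Sigma\le C\delta$, and $\Psi_1\perp\ker L$. So the boundary integral equals
\[
\ell(\Phi)=\int_{\partial\Omega\times\R^3}(\gamma\cdot v)\sqrt\mu\,\Psi_1\,v\cdot n
\]
up to an error $C\delta\e^{1/2}|\nabla\Phi|_\Sigma$. The functional $\ell$ does not depend on $\e$.

All the other terms contain $\bar f^\perp$, $p$ or $\e\bar f_t$. By \eqref{ub} they are at most $C\delta\e\|\nabla\Phi\|_{H^1}$; for the quadratic ones we use $\|\nabla\Phi\|_3\le C\|\nabla\Phi\|_{H^1}$. Thus
\begin{equation}\label{weak}
\begin{gathered}
\la\partial_t\sU^\e,\Phi\ra=\la\sU^\e,\cG\Phi\ra+\la\sU^\e\otimes b,\nabla\Phi\ra-\ell(\Phi)+O(\delta\,\mathsf R_\e(\Phi)),\\
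\mathsf R_\e(\Phi)=\e\|\nabla\Phi\|_{H^1}+\e^{1/2}|\nabla\Phi|_\Sigma .
\end{gathered}
\end{equation}
The mass flux of $\bar f$ is $\gamma\cdot n$. So \eqref{mass} gives, for $\pi\in H^1$ with bounded support,
\begin{equation}\label{div}
\Big|\la b,\nabla\pi\ra-\int_{\partial\Omega}\pi\,\gamma\cdot n\Big|\le C\delta\e\|\pi\|_{H^1}.
\end{equation}

{\em The Cauchy property.} Let $\e'<\e$ and $W=\sU^\e-\sU^{\e'}$. Then $\|W(0)\|\le C\delta\e$ and $\|W_t\|\le C\delta$, so $W(t)\in L^2$. After subtraction, \eqref{weak} and \eqref{div} therefore extend by density to test functions of unbounded support. In particular,
\begin{equation}\label{Wdiv}
|\la W,(\nabla\pi,0)\ra|\le C\delta\e\|\pi\|_{H^1}.
\end{equation}
We have $(1-\mathbb P)\cG\Phi=(\nabla\pi,0)$, where $\pi$ is harmonic with zero flux. By \eqref{harm}, $\|\pi\|_{H^1}\le C\|\nabla\Phi\|_{H^1}$. Moreover, $L^{6,\infty}\cdot L^{3,\infty}\subset L^{2,\infty}$ and $L^2\cdot L^6\subset L^{3/2}$. It follows that
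\begin{equation}\label{Weq}
|\la W_t,\Phi\ra-\la W,\mathbb P\cG\Phi\ra|\le C\delta\|W\|_X\big(\|\nabla\Phi\|_{(2,1)}+\|\nabla\Phi\|_3\big)+C\delta\,\mathsf R_\e(\Phi).
\end{equation}

Let $\phi\in\mathbb PY$ with $\|\phi\|_Y\le1$. Put $\tau_0=\e^{1/2}$ and
\[
\Phi(\tau)=\tau_0^{-1}\int_{(\tau-\tau_0)_+}^\tau S(s)\phi\,ds .
\]
Then
\[
\Phi(0)=0,\qquad \Phi'=\mathbb P\cG\Phi+\tau_0^{-1}\mathbf 1_{(0,\tau_0)}\phi,\qquad \|\Phi\|\le1,\qquad \|\mathbb P\cG\Phi\|\le2\tau_0^{-1}.
\]
By Proposition \ref{oseen} and Minkowski's inequality,
\[
\int_0^\infty\big(\|\nabla\Phi\|_{(2,1)}+\|\nabla\Phi\|_3+|\nabla\Phi|_\Sigma\big)d\tau+\int_2^\infty\|\nabla^2\Phi\|\,d\tau\le C .
\]
By \eqref{ell}, $\int_0^2\|\nabla^2\Phi\|\,d\tau\le C\e^{-1/2}$. Hence $\int_0^\infty\mathsf R_\e(\Phi)\,d\tau\le C\e^{1/2}$.

For $t\ge\tau_0$, we integrate the derivative of $\la W(s),\Phi(t-s)\ra$ over $(0,t)$ and use \eqref{Weq}. This gives
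\[
\Big|\tau_0^{-1}\int_{t-\tau_0}^t\la W(s),\phi\ra\,ds\Big|\le C\delta\e^{1/2}+C\delta\sup_s\|W(s)\|_X .
\]
The average on the left differs from $\la W(t),\phi\ra$ by at most $C\delta\tau_0$. For $t<\tau_0$ we have directly $\|W(t)\|\le C\delta\e^{1/2}$.

A general $\phi\in Y$ is the sum of $\mathbb P\phi$ and $(\nabla\pi,0)$, where $\|\mathbb P\phi\|_Y+\|\nabla\pi\|_Y\le C\|\phi\|_Y$. By Sobolev's inequality we may normalize $\pi$ so that $\|\pi\|_{H^1}\le C\|\phi\|_Y$, and \eqref{Wdiv} applies. By duality,
\[
\sup_t\|W\|_X\le C\delta\e^{1/2}+C\delta\sup_t\|W\|_X .
\]
The supremum is finite by \eqref{ub}, so the last term can be absorbed.

Thus $\sU^\e$ converges in $L^\infty(0,\infty;X)$ to some $\sU$, with error at most $C\delta\e^{1/2}$. The bounds on $[\bar f-\fb]$ and $\bar f_t$ show that $\nabla\sU$ and $\partial_t\sU$ are bounded in $L^2$, and that $\sU=(\gamma,0)$ on $\partial\Omega$. Letting $\e\to0$ in \eqref{weak} and \eqref{div}, with test functions compactly supported in $\Omega$, we see that $\sU$ solves \eqref{NS}.
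\end{proof}

It remains to remove the boundary defect and to admit rough initial data. No time derivative is needed for this, so $\gamma$ may again depend on $t$.

\begin{lemma}\label{pert}
Let $T\le\infty$. Suppose that, on $[0,T)$, a function $f^a$ satisfies $\|f^a\|_\cC\le\delta$ and
\[
\cN f^a=\e^{-1}g^a+h^a,\qquad Pg^a=0,\qquad (I-\cR)(f^a-\fm[\gamma])=r^a\ \text{ on }\Sigma_- .
\]
Suppose that $g^a,h^a,r^a$ vanish for $t>1$, and that
\[
\|g^a\|+\|h^a\|+\{r^a\}\le\delta\e^{1/2},\qquad \|g^a\|_\infty+\|h^a\|_\infty+|r^a|_\infty\le\delta .
\]
Assume that $\e^{-1/2}\|f_0-f^a(0)\|+\e\|f_0-f^a(0)\|_\infty\le\delta$, where $\delta\le\delta_1(\Omega)$. Then \eqref{P} has a solution $f=f^a+R$ with $f(0)=f_0$ and
\[
\|R\|_\diamond:=\e^{-1/2}\sup_t\|R\|+\e^{-1/2}\Big(\int_0^T[R]^2\Big)^{1/2}+\e\sup_t\|R\|_\infty\le C\delta .
\]
If $T=\infty$, then $\|R(t)\|_\infty+\|R(t)\|_X\to0$ as $t\to\infty$.

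Solutions to \eqref{P} for which $\e\sup_t\|f\|_\infty$ is sufficiently small are determined by their initial values, and they preserve the condition $F\ge0$.
\end{lemma}

\begin{proof}
The remainder must solve \eqref{LP} with
\[
H=\e^{-1}\big(\Gamma(2f^a+R,R)-g^a\big)-h^a,\qquad r=-r^a .
\]
By \eqref{C2}, $\|R\|_\cC\le C\|R\|_\diamond$. Freeze $R=\bar R$ in $H$. Then \eqref{En}, \eqref{G}, \eqref{Linf} and \eqref{N} show that the solution of the linear problem satisfies
\[
\|R\|_\diamond\le C\delta+C(\delta+\|\bar R\|_\diamond)\|\bar R\|_\diamond ,
\]
with the corresponding bound for differences. The contraction principle applies.

If $T=\infty$, then $N(t)\to0$ by the second inequality in \eqref{N}. So \eqref{Linf} gives $\|R(t)\|_\infty\to0$. Since $R$ is bounded in $L^2$, it also tends to zero in $L^6$, and hence in $X$.

Uniqueness follows from \eqref{Linf} on successive intervals of length $\tau_1\e^2$. Indeed, on such an interval $N\le C\tau_1^{1/2}\sup M$ for the difference of two solutions.

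To prove positivity, put $m=\max\{-F,0\}/\sqrt\mu$, so that $m\le\e|f|$, and let $\eta=\e\sup_t\|f\|_\infty$. For small $\eta$, the collision frequency of $F$ is at least $\nu/2$. The gain term of $Q(F,F)$, divided by $\sqrt\mu$, is at least
\[
-2\Gamma_+(\sqrt\mu+\e|f|,m)\ge-C\la v\ra^{-4}(1+\eta\nu)\|m\|_\infty .
\]
Moreover, $m\le\cR m$ on $\Sigma_-$. Suppose that $m$ vanishes at the beginning of an interval of length $\tau_1\e^2$. Let $M$ and $Z$ be the suprema of $\|m\|_\infty$ and $z(m)$ on that interval. Integrating along characteristics and using \eqref{graze}, we obtain
\[
M\le CZ+C(\tau_1+\eta)M,\qquad Z\le C\e Z+C(\tau_1+\eta)M .
\]
Hence $M=0$ for small $\tau_1$, and the argument can be repeated.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{pert} with $T=\infty$, $f^a=\bar f$, $g^a=h^a=0$ and $r^a=(1-t)_+r^*$. Its hypotheses hold, with $C\delta$ in place of $\delta$, by \eqref{small}, \eqref{C1} and Lemmas \ref{CE} and \ref{ref}. We obtain $f=\bar f+R$, together with uniqueness and positivity. The bound on $\|f\|_\cC$ follows from \eqref{C2}, and \eqref{attain} from Lemmas \ref{ref} and \ref{pert}. Estimate \eqref{limit} follows from Lemma \ref{fluid} and $\|R\|\le C\delta\e^{1/2}$.

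By Lemmas \ref{ref} and \ref{fluid}, for every $\e\le\e_0$,
\begin{equation}\label{last}
\limsup_{t\to\infty}\|f_s^\e-\cM(\sU(t))\|_X\le C\delta\e^{1/2}.
\end{equation}
Since $\sU$ does not depend on $\e$, it follows that $\sU(t)$ converges in $X$ as $t\to\infty$. Its limit is a time-independent solution to \eqref{NS}. By \eqref{last}, the limit is determined by the family $f_s^\e$, and so it does not depend on $\sU_0$.

Finally, choose $\sU_0=(U_\gamma,0)$ and $f_0=\fb$, decreasing $\delta_0$ if necessary. Then $\delta\le C|\gamma|$ and $F(0)\ge0$, while $\vartheta\equiv0$ by the energy identity. Letting $t\to\infty$ gives item 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{start}]
We first need a regular Navier--Stokes flow on $[0,1]$. Let $\mathcal W^m$ be the space of functions in
\[
\bigcap_{j\le m}H^j\big(-\infty,1;H^{2m-2j}(\Omega)\big)
\]
that vanish for $t<0$. We apply the $L^2$ theory of the Stokes system \cite{Sol} to the time derivatives, and then use stationary regularity \cite{Gal}. This shows that a force in $\mathcal W^4$ produces a velocity in $\mathcal W^5$, with zero boundary values, and a pressure gradient in $\mathcal W^4$. Since $\mathcal W^4$ is an algebra, the contraction principle applied to $u-\psi U_\gamma$ gives, for small $|\gamma|$, a solution started from rest with
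\[
\|u\|_{C^1([0,1];H^4)}+\|\nabla\pi\|_{C^1([0,1];H^2)}\le C|\gamma| .
\]

Extend $u$ by $\psi\gamma$ in $\mathscr B$, so that it is solenoidal in $\R^3$. Put $\pi_1=(-\Delta)^{-1}\Div\Div(u\otimes u)$, which belongs to $C^1([0,1];H^1(\R^3))$. By \eqref{NS}, $\nabla(\pi-\pi_1)$ is the restriction to $\Omega$ of a solenoidal distribution on $\R^3$. Hence $\pi-\pi_1$ is harmonic with zero flux. By \eqref{harm}, $\|\pi\|_{C^1([0,1];H^3)}\le C|\gamma|$.

Thus case 2 of Lemma \ref{CE} applies with $U=u$, and $f^*(0)=0$. Lemma \ref{pert}, with $T=1$ and $f^a=f^*$, gives a solution on $[0,1]$ with $F\ge0$ and
\[
\|f(t)\|_\cC+\e^{-1/2}\|f(t)-\cM(u(t),0)\|\le C|\gamma|\qquad(0\le t\le1).
\]
Consequently, $f(1)$ and $\sU_0=(u(1),0)$ satisfy \eqref{small} with $\delta\le C|\gamma|$. From $t=1$ on, the velocity of the body is constant, and Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
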